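# Exactly solvable dynamics of two interacting spins with arbitrary coupling and noncollinear fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two spins 1/2 with an arbitrary constant coupling tensor are placed in local time-dependent magnetic fields of arbitrary direction. No symmetry is assumed. We express the fields and the full evolution operator through freely chosen functions, using derivatives, algebraic operations and quadratures. We prove that every smooth pair of fields is obtained in this way, locally in time. The formulas are explicit for Heisenberg, XY and Ising couplings. For the other couplings they contain a root of a small polynomial system. As an application, analytic fields generate almost every two-qubit gate exactly under a permanent Heisenberg exchange, single-qubit factors included, in a time arbitrarily close to the minimum.

## I. Introduction

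A pair of coupled spins 1/2 describes magnetic dimers, double quantum dots and many two-qubit devices. The interaction is often fixed by the sample, while the fields acting on the spins can be shaped in time. With $\hbar=1$, the most general Hamiltonian of this kind is

$$
H(t)=\mathbf b_1(t)\cdot\boldsymbol\sigma_1+\mathbf b_2(t)\cdot\boldsymbol\sigma_2+\sum_{a,b}\gamma_{ab}\,\sigma_1^a\sigma_2^b . \tag{1}
$$

The vectors $\mathbf b_i$ are the local fields, with the $g$-tensors absorbed. The real $3\times3$ tensor $\Gamma=(\gamma_{ab})\neq0$ is constant.

For one spin, Barnes and Das Sarma [1,2] and Messina and Nakazato [3] showed how to keep part of the Hamiltonian fixed and obtain both the remaining field and the evolution operator from an arbitrary function. For two spins, parallel fields reduce the isotropic problem to that of one spin [4]. Grimaudo, Messina and Nakazato [5] treated anisotropic couplings for which $\sigma_1^z\sigma_2^z$ is conserved. The dynamics then splits into two single-spin problems, and two of the six field components can be engineered.

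Later exact constructions also rely on a conserved quantity or on a proper subalgebra of $\mathfrak{su}(4)$. This is the case for Landau–Zener sweeps [6], for designs based on dynamical invariants [7], and for the analytic two-qubit dressed-frame pulses of Ref. [8]. Without such a reduction one can choose the evolution operator and differentiate it [9], but the coupling then depends on time. In the space-curve formalism, constant terms of $H$ become constraints on curvatures, which Ref. [10] handles numerically. Path sums [11] apply to any field, but require solving Volterra equations.

In this paper we solve the reverse-engineering problem for Eq. (1) with all fifteen terms present. To our knowledge this has not been done before. The main result is the following.

*For every constant $\Gamma\ne0$, the fields and the full evolution operator can be obtained from freely chosen functions, subject only to open conditions, by derivatives, algebraic operations, elementary functions and quadratures. The construction is complete: it reproduces any smooth $\mathbf b_1(t),\mathbf b_2(t)$ in a neighbourhood of any instant.*

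When $\Gamma$ has a repeated singular value, time is itself given as an increasing function of an auxiliary parameter.

Section II turns the Schrödinger equation into a condition on the spectrum of a real symmetric matrix. Section III solves this condition for each type of coupling and proves the main result. Sections IV and V deal with gate synthesis and with the concurrence. Section VI contains concluding remarks.

## II. The Hamiltonian model

### A. Separation of fields and coupling

Constant rotations of the two spins bring $\Gamma$ to the form $\mathrm{diag}(\gamma_x,\gamma_y,\gamma_z)$. They also allow us to permute these entries and to reverse any two signs. The $|\gamma_a|$ are the singular values of $\Gamma$.

We use the magic basis [12],

$$
e_0=\frac{|{+-}\rangle-|{-+}\rangle}{\sqrt2},\qquad e_a=-i\sigma_1^a e_0\quad(a=x,y,z).
$$

Since $\sigma_2^ae_0=-\sigma_1^ae_0$, the Pauli algebra gives the Schrödinger equation the form

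$$
\dot U=(A-iD)U . \tag{2}
$$

Here $D=\mathrm{diag}(\lambda_0,\lambda_x,\lambda_y,\lambda_z)$, with $\lambda_0=-\mathrm{tr}\,\Gamma$ and $\lambda_a=\mathrm{tr}\,\Gamma-2\gamma_a$. The matrix $A$ is real and antisymmetric, with

$$
\mathbf b_1-\mathbf b_2=(A_{x0},A_{y0},A_{z0}),\qquad \mathbf b_1+\mathbf b_2=(A_{zy},A_{xz},A_{yx}). \tag{3}
$$

Every real antisymmetric $A$ thus corresponds to a pair of fields, and the local gates form $SO(4)$. Any unitary solution of Eq. (2) gives the evolution operator $U(t)U(t_0)^\dagger$. Adding a constant to $D$ changes only a global phase.

The differences $\lambda_j-\lambda_k$ are the numbers $\pm2(\gamma_a\pm\gamma_b)$. Every nonzero coupling falls into one of four classes.

| Coupling | Normal form | Multiplicities in $D$ |
|---|---|---|
| Fully anisotropic | distinct singular values | 1, 1, 1, 1 |
| Axial, including XY | $(J,J,\gamma_z)$, $J\neq0$, $\gamma_z\ne\pm J$ | 2, 1, 1 |
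| Heisenberg | $(J,J,J)$ | 3, 1 |
| Ising | $(0,0,J)$, $J>0$ | 2, 2 |

Below, all functions are smooth and $\|\cdot\|$ is the operator norm.

### B. Evolution operator without decoupling

Let $S(t)$ be a real symmetric $4\times4$ matrix and $\phi(t)$ a real diagonal one. Put

$$
\Phi=\dot\phi,\qquad G=1+S^2,\qquad K=\dot S+\Phi+S\Phi S .
$$

Suppose that the roots of $\det(K-\lambda G)$ are the $\lambda_k$, with their multiplicities. Since $G$ is positive definite, there is then a smooth real matrix $P$ such that

$$
P^TGP=1,\qquad P^TKP=D. \tag{4}
$$

Its columns are null vectors of the matrices $K-\lambda_kG$, so finding them needs only linear algebra and square roots.

*Under this spectral condition, Eq. (2) is solved by*

$$
U=P^T(1-iS)\,e^{-i\phi},\qquad A=\dot P^TGP+P^T\big(\dot SS+[\Phi,S]\big)P. \tag{5}
$$

Indeed, $UU^\dagger=P^TGP=1$. From $(1-iS)\Phi(1+iS)=\Phi+S\Phi S+i[\Phi,S]$ we obtain

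$$
\dot UU^\dagger=\dot P^TGP+P^T\big(\dot SS+[\Phi,S]\big)P-iP^TKP. \tag{6}
$$

The imaginary part is $-D$. The real part is antisymmetric because $\dot UU^\dagger$ is anti-Hermitian.

*Conversely, a unitary solution of Eq. (2) has the form (4)–(5) for any $\phi$ such that $\mathrm{Re}(Ue^{i\phi})$ is invertible.*

To see this, call that matrix $P^T$ and write $Ue^{i\phi}=P^T(1-iS)$ with $S$ real. The imaginary and real parts of $UU^\dagger=1$ give $S=S^T$ and $P^TGP=1$. Equation (6) then gives $P^TKP=D$.

Two choices of $\phi$ will be used to prove completeness. Take arbitrary fields and a solution for which $U(t_0)$ is real orthogonal. The matrix $M=U^TU$ of Makhlin [13] satisfies

$$
\dot M=-2iU^TDU,\qquad \|M-1\|\le2\|D\|\,|t-t_0|, \tag{7}
$$

whatever the fields are.

**First gauge: $\phi=0$.** We have $\mathrm{Re}\,U=U(1+\bar M)/2$, so this choice is allowed for $|t-t_0|<1/\|D\|$.

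**Second gauge: $S$ has zero diagonal.** Equation (5) and $PP^T=G^{-1}$ give

$$
e^{i\phi}Me^{i\phi}=(1-iS)(1+iS)^{-1}. \tag{8}
$$

Thus $S$ is a smooth function of $M$ and $\phi$, equal to $-\tan\phi$ at $M=1$. By the implicit function theorem, for $M$ near $1$ the four equations $S_{kk}=0$ have a unique solution $\phi$ near $0$, and it is smooth in $M$.

In both gauges $\phi(t_0)=0$, $S(t_0)=0$ and $P(t_0)=U(t_0)^T$. By Eq. (7), both hold on an interval whose length does not depend on the fields.

## III. Exactly solvable time-dependent scenarios for every coupling

### A. Fully anisotropic coupling

The spectral condition consists of four equations. The four entries of $\phi$, which are Lewis–Riesenfeld phases [14], enter it only through their derivatives. We may therefore choose $S$ freely and solve algebraically for $\Phi$.

Let $\delta=\min_{j\ne k}|\lambda_j-\lambda_k|$ and $\Lambda=\|D\|$. Choose six arbitrary functions as the off-diagonal entries of a symmetric matrix $S(t)$ with zero diagonal. The time interval may be infinite. We require only

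$$
\|\dot S\|+3\Lambda\|S\|^2<\delta/5 . \tag{9}
$$

*The polynomial system*

$$
\det\!\big[\dot S+\Phi+S\Phi S-\lambda_k(1+S^2)\big]=0,\qquad k=0,x,y,z, \tag{10}
$$

*has exactly one real diagonal solution with $\|\Phi-D\|\le\delta/5$. This solution is an analytic algebraic function of $(S,\dot S)$. With $\phi=\int\Phi\,dt$, Eqs. (3)–(5) give the fields and their exact evolution operator.*

System (10) is an inverse eigenvalue problem, and we treat it by a fixed-point argument of the kind classical in that subject [15]. Put $c=G^{-1/2}$ and $s=Sc$. The roots of $\det(K-\lambda G)$ are the eigenvalues of

$$
X=c\dot Sc+c\Phi c+s\Phi s .
$$

Let $\Phi$ range over the ball $\|\Phi-D\|\le\delta/5$. Since $3\delta\le2\Lambda$, we have $\|\Phi\|\le17\Lambda/15$. The bounds $\|c\|\le1$, $\|1-c\|\le\|S\|^2/2$ and $\|s\|\le\|S\|$ then give

$$
\|X-\Phi\|\le\|\dot S\|+2\|S\|^2\|\Phi\|<\delta/5 .
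$$

The entries $\Phi_k$ are at least $3\delta/5$ apart. By Weyl's inequality, $X$ has exactly one eigenvalue $\mu_k$ within $\delta/5$ of each $\Phi_k$. Hence the map

$$
F(\Phi)=\Phi+D-\mathrm{diag}(\mu_k)
$$

sends the ball into itself. Its fixed points are exactly the solutions of Eq. (10) in the ball.

Let $x_k$ be a unit eigenvector for $\mu_k$. First-order perturbation theory gives

$$
B_{kj}:=\frac{\partial\mu_k}{\partial\Phi_j}=(cx_k)_j^2+(sx_k)_j^2\ge0,\qquad \sum_jB_{kj}=1,
$$

because $c^2+s^2=1$. Now $(\Phi-\mu_k)x_k=(\Phi-X)x_k$, and $|\Phi_j-\mu_k|\ge2\delta/5$ for $j\ne k$. The part of $x_k$ orthogonal to $e_k$ therefore has norm at most $1/2$. Condition (9) also gives $\|1-c\|\le1/45$. It follows that

$$
B_{kk}\ge\big(\sqrt3/2-1/45\big)^2>0.7 .
$$

The Jacobian $1-B$ of $F$ has absolute row sums $2(1-B_{kk})<0.6$. So $F$ is a contraction and has a unique fixed point.

At that point the Jacobian of system (10) is $B$ with its rows multiplied by nonzero factors, and $B$ is invertible. The root is therefore simple, and hence analytic and algebraic in $(S,\dot S)$. This proves the statement.

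*Conversely, near any $t_0$, any smooth fields arise from exactly one such $S$ with $S(t_0)=\dot S(t_0)=0$, under the normalization $\phi(t_0)=0$, $P(t_0)=1$.*

Take $U(t_0)=1$ and use the second gauge. At $t_0$, Eq. (4) reads $\dot S+\Phi=D$. Since $\dot S$ has zero diagonal, $\dot S(t_0)=0$ and $\Phi(t_0)=D$. Near $t_0$, condition (9) then holds and $\Phi$ lies in the ball, so $\Phi$ is the root found above. Uniqueness holds because the fields determine $U$, and $U$ determines the second gauge.

System (10) is equivalent to $\mathrm{tr}(G^{-1}K)^m=\mathrm{tr}\,D^m$ for $m=1,\dots,4$, so it has at most 24 isolated roots. The equation with $m=1$ integrates to $\mathrm{tr}\,\phi=-\mathrm{tr}\arctan S+\text{const}$. Only three quadratures remain.

Condition (9) serves only to guarantee a root. By Sec. II B, any smooth real root of Eq. (10) gives a solution. The condition does not limit the field strength, since $\ddot S$ is unrestricted.

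The models of Ref. [5] are the case in which only $S_{0z}$ and $S_{xy}$ are nonzero. With $S_{jk}=\tan\chi$, each block of Eq. (10) becomes

$$
\Phi_j+\Phi_k=\lambda_j+\lambda_k,\qquad 4\dot\chi^2+(\Phi_j-\Phi_k)^2\cos^22\chi=(\lambda_j-\lambda_k)^2 .
$$

This is the single-spin formula of Refs. [2,3], with the angle $\chi$ shifted by $\pi/4$.

### B. Axial coupling

After subtracting $\gamma_z$ we have $D=\mathrm{diag}(a,0,0,b)$, where $a=-2(J+\gamma_z)$ and $b=2(J-\gamma_z)$ are nonzero and distinct. A double eigenvalue raises the number of spectral conditions to five. The fifth unknown will be the rate of time.

Let $S$ depend on a parameter $\tau$, and let a prime denote $d/d\tau$. Define the orthogonal matrix

$$
P_0=\frac1{\sqrt3}\begin{pmatrix}1&1&1&0\\0&1&-1&1\\-1&1&0&-1\\-1&0&1&1\end{pmatrix}.
$$

Split $X_0=P_0DP_0^T$ into its diagonal part $\Psi_0$ and its off-diagonal part $\Sigma_0$.

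*For every symmetric zero-diagonal $S(\tau)$ with $(S,S')$ close enough to $(0,\Sigma_0)$, there is a unique pair $(\Psi,\rho)$ near $(\Psi_0,1)$, with $\Psi$ real diagonal, such that*

$$
\det\!\big[S'+\Psi+S\Psi S-\lambda G\big]=\lambda^2(\lambda-\rho a)(\lambda-\rho b)\det G \tag{11}
$$

*for all $\lambda$. The pair is analytic and algebraic in $(S,S')$. With $t=\int\rho\,d\tau$ and $\phi=\int\Psi\,d\tau$, Eq. (5) solves Eq. (2). Any smooth fields arise in this way near any $t_0$.*

Equation (11) says that the matrix

$$
\rho^{-1}G^{-1/2}(S'+\Psi+S\Psi S)G^{-1/2}
$$

lies on the $SO(4)$ orbit of $X_0$. This orbit has codimension five among symmetric matrices. Its tangent space at $X_0$ consists of the matrices whose diagonal blocks vanish with respect to the eigenspaces of $X_0$.

At the base point, a variation $(Y,\eta)$ of $(\Psi,\rho)$ changes the matrix by $Y-\eta X_0$. Suppose this change is tangent to the orbit, and write $Y=\mathrm{diag}(y_1,\dots,y_4)$. The block on the two middle columns of $P_0$ gives

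$$
y_1+y_2+y_3=y_1+y_2+y_4=y_1-y_2=0,
$$

so $Y=y\,\mathrm{diag}(1,1,-2,-2)$. The first and last columns give $-y=\eta a$ and $-y=\eta b$. Since $a\ne b$, we get $\eta=y=0$.

The five unknowns thus move the matrix transversally to the orbit, and the implicit function theorem gives a unique analytic solution. It is algebraic because Eq. (11) is polynomial. Dividing by $\rho$ gives the spectral condition of Sec. II B.

For completeness, take the solution with $U(t_0)=P_0^T$, use the second gauge and set $\tau=t$. At $t_0$, Eq. (4) gives $\dot S+\Phi=X_0$. Near $t_0$, the pair $(\Phi,1)$ is therefore the solution just constructed.

One of the six entries of $S$ corresponds to a change of parameter. It is replaced by the free angle between the two null columns of $P$ and a reference frame, so there are again six arbitrary functions.

### C. Heisenberg coupling

For the three standard couplings, no polynomial system has to be solved. In the Heisenberg case, subtracting $J$ gives $D=\mathrm{diag}(g,0,0,0)$ with $g=-4J$.

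Choose a nowhere vanishing $p(\tau)\in\mathbb R^4$, a curve $O(\tau)\in SO(3)$ and a constant symmetric matrix $S_0$. Set $\phi=0$ and

$$
S=S_0+\mathrm{sgn}(g)\int_0^\tau pp^Td\tau',\qquad t=\frac1g\,\mathrm{tr}\arctan S+\text{const}, \tag{12}
$$

$$
P=G^{-1/2}L_x\,(1\oplus O),\qquad x=\frac{G^{-1/2}p}{|G^{-1/2}p|}. \tag{13}
$$

Here $L_x\in SO(4)$ is left multiplication by the unit quaternion $x$, so that $L_xe_0=x$.

*Equations (5), (12) and (13) solve Eq. (2). Any smooth fields arise in this way for $|t-t_0|<1/|g|$.*

Indeed, $t'=\mathrm{tr}(G^{-1}S')/g=|G^{-1/2}p|^2/|g|>0$. Hence $G^{-1/2}\dot SG^{-1/2}=g\,xx^T$, which gives Eq. (4).

Conversely, take $U(t_0)=1$ in the first gauge. Then

$$
\dot S=P^{-T}DP^{-1}=\mathrm{sgn}(g)\,pp^T,\qquad p=|g|^{1/2}P^{-T}e_0 .
$$

The matrix $G^{1/2}P$ lies in $SO(4)$ and has first column $x$. So Eqs. (12) and (13) hold with $\tau=t-t_0$.

### D. XY coupling

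Here $\Gamma=\mathrm{diag}(J,J,0)$ and $D=\mathrm{diag}(-2J,0,0,2J)$. This case is covered by Sec. III B, but it also has an explicit solution.

Choose $p(\tau),q(\tau)\in\mathbb R^4$ and define, in order,

$$
S_1=\int_0^\tau(pq^T+qp^T)\,d\tau',\qquad \Delta=\det(1+iS_1),\qquad w=\Delta\,p^T(1+iS_1)^{-1}p,
$$

$$
\nu=-\frac{\mathrm{Im}\,\Delta}{\mathrm{Re}\,w},\qquad S=S_1+\nu\,pp^T,\qquad r=q+\nu p'+\tfrac12\nu'p . \tag{14}
$$

We require only $\mathrm{Re}\,w\ne0$ and $r\ne0$. Set $\phi=0$ and

$$
t=\frac1{2|J|}\int|G^{-1/2}p|\,|G^{-1/2}r|\,d\tau . \tag{15}
$$

*The spectral condition then holds, so Eq. (5) solves Eq. (2). Any smooth fields arise in this way for $|t-t_0|<1/(2|J|)$.*

The rank-one determinant formula gives $\det(1+iS)=\Delta+i\nu w$, which is real by the choice of $\nu$. This determinant never vanishes, so its argument $\mathrm{tr}\arctan S$ is constant. Since $S'=pr^T+rp^T$, we get

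$$
0=\mathrm{tr}(G^{-1}S')=2\,p^TG^{-1}r .
$$

Thus $G^{-1/2}p$ and $G^{-1/2}r$ are orthogonal. The eigenvalues of $G^{-1/2}S'G^{-1/2}$ are $\pm|G^{-1/2}p|\,|G^{-1/2}r|$ and a double zero. Equation (15) rescales them to those of $D$.

Conversely, in the first gauge $\dot S=pq^T+qp^T$, with

$$
p=P^{-T}(e_z+e_0),\qquad q=JP^{-T}(e_z-e_0).
$$

Because $\mathrm{tr}\,D=0$, we have $\mathrm{tr}\arctan S=0$, and $\Delta$ is real. Hence $\mathrm{Re}\,w=\Delta\,p^TG^{-1}p\ne0$, $\nu=0$ and $r=q\neq0$. Equations (14) and (15) then return the given solution.

### E. Ising coupling

We use the double cover $SU(4)\to SO(6)$. On the Lie algebra it is

$$
-iH\ \mapsto\ 2\begin{pmatrix}[\mathbf b_1]_\times&\Gamma\\-\Gamma^T&[\mathbf b_2]_\times\end{pmatrix},\qquad [\mathbf b]_\times\mathbf v=\mathbf b\times\mathbf v, \tag{16}
$$

as one checks on the commutators of Pauli products. Now $\Gamma=J\hat z\hat z^T$.

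Choose nowhere vanishing $p(\tau),q(\tau)\in\mathbb R^3$ and set

$$
Z=\int_0^\tau pq^Td\tau',\qquad G_1=1+ZZ^T,\qquad G_2=1+Z^TZ,
$$

$$
t=\frac1{2J}\int|G_1^{-1/2}p|\,|G_2^{-1/2}q|\,d\tau . \tag{17}
$$

Let $O_1,O_2\in SO(3)$ turn $G_1^{-1/2}p$ and $G_2^{-1/2}q$, respectively, into the direction $\hat z$. Each contains one free angle. Put $Q_i=O_iG_i^{-1/2}$.

*The fields and the solution are*

$$
2[\mathbf b_1]_\times=\dot Q_1G_1Q_1^T+Q_1\dot ZZ^TQ_1^T,\qquad 2[\mathbf b_2]_\times=\dot Q_2G_2Q_2^T+Q_2\dot Z^TZQ_2^T, \tag{18}
$$

$$
U=(u_1\otimes u_2)\exp\Big(-\frac i2\sum_{a,b}\Theta_{ab}\,\sigma_1^a\sigma_2^b\Big). \tag{19}
$$

*Here $u_i\in SU(2)$ is a continuous lift of $O_i$, and $\Theta$ is obtained by applying $\arctan$ to the singular values of $Z$. Any smooth fields arise in this way for $|t-t_0|<1/(2J)$.*

The singular value decomposition of $Z$ shows that the image of $U$ in $SO(6)$ is

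$$
R=\begin{pmatrix}Q_1&0\\0&Q_2\end{pmatrix}\begin{pmatrix}1&Z\\-Z^T&1\end{pmatrix}. \tag{20}
$$

The diagonal blocks of $\dot RR^T$ are the right-hand sides of Eq. (18). Its upper right block is $Q_1\dot ZQ_2^T=2J\hat z\hat z^T$. Comparison with Eq. (16) proves the first claim.

Conversely, take arbitrary fields and $R(t_0)=1$, and let $I=1\oplus(-1)$ in $3\times3$ blocks. Equation (16) gives

$$
\|R^TIR-I\|\le4J|t-t_0|<2
$$

on the stated interval. A null vector of either diagonal block of $R$ would make this norm at least $2$. Both blocks are therefore invertible, and their determinants are positive by continuity.

Call the blocks $Q_1,Q_2$, and call the upper right block $Q_1Z$. Orthogonality of $R$ gives Eq. (20), with $Q_iG_i^{1/2}\in SO(3)$. Finally $\dot Z=pq^T$, with $p=2JQ_1^{-1}\hat z$ and $q=Q_2^{-1}\hat z$, and Eq. (17) holds with $\tau=t-t_0$.

All four classes of couplings have now been treated, and the main result is proved.

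## IV. Dynamical properties: exact gates under a permanent exchange

For Heisenberg coupling, Eq. (12) turns gate design into a moment problem for $p$. We take $g>0$. The other sign follows by complex conjugation of Eq. (2).

Every two-qubit gate can be written, up to a phase, as

$$
W=W_1e^{-i\theta}W_2,\qquad W_1,W_2\in SO(4), \tag{21}
$$

with $\theta$ real diagonal. With unrestricted local fields, the infimum of the time needed for $W$ is known [16]. For our $D$ it is $T_{\min}=\min\mathrm{tr}\,\theta/g$, taken over the decompositions (21) with all $\theta_k\ge0$. Constant drives attain the optimal time if single-qubit gates are supplied separately [17]. Here the factors $W_1,W_2$ are produced as well, while the exchange stays on.

*If $0<\theta_k<\pi$ for all $k$, then $W$ is generated exactly in the time $\mathrm{tr}\,\theta/g$ by analytic fields that are elementary functions of $\tau$.*

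Put $\beta=\frac12\max_k\theta_k$. We need a solution on $0\le\tau\le\ell$ with

$$
S(0)=-\tan\beta,\qquad S(\ell)=\tan(\theta-\beta).
$$

The difference $E=S(\ell)-S(0)$ is positive definite. With $V=L_x(1\oplus O)$, Eq. (5) reads $U=V^Te^{-i\arctan S}$. Therefore

$$
U(\ell)U(0)^\dagger=V(\ell)^Te^{-i\theta}V(0),
$$

and Eq. (12) gives the duration $\mathrm{tr}\,\theta/g$.

It remains to arrange $V(0)=W_2$ and $V(\ell)=W_1^T$. For the first columns, $p(0)$ and $p(\ell)$ must be positive multiples of

$$
v_0=W_2e_0,\qquad v_1=[1+\tan^2(\theta-\beta)]^{1/2}W_1^Te_0 .
$$

Take

$$
f=(\cos\tau,\sin\tau,\cos3\tau,\sin3\tau)^T,\qquad N_\ell=\int_0^\ell ff^Td\tau,\qquad p=E^{1/2}\,\Omega\,N_\ell^{-1/2}f,
$$

with $\Omega$ a constant orthogonal matrix. Then $p$ never vanishes and $\int_0^\ell pp^Td\tau=E$.

The angle between $N_\ell^{-1/2}f(0)$ and $N_\ell^{-1/2}f(\ell)$ equals $\pi$ at $\ell=\pi$ and $0$ at $\ell=2\pi$. For some $\ell$ between these values it equals the angle between $E^{-1/2}v_0$ and $E^{-1/2}v_1$. A suitable $\Omega$ then matches both directions. The remaining columns fix $O(0)$ and $O(\ell)$, which we join by a uniform rotation. Since $t'(\tau)>0$, the fields are analytic in $t$.

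*If $W^TW$ has simple spectrum, as it does for almost every gate, the duration can be made arbitrarily close to $T_{\min}$.*

An optimal $\theta$ has a zero entry, since otherwise a global phase would lower it. The eigenvalues of $W^TW$ are the $e^{-2i\theta_k}$ up to a common phase. So exactly one entry is zero and none equals $\pi$.

Suppose some entry exceeded $\pi$. Moving $\pi$ from it to the zero entry changes $e^{-i\theta}$ by an element of $SO(4)$ and keeps the trace. All entries would then be positive, which contradicts optimality. Hence $\theta+\varepsilon$ meets the hypothesis above for small $\varepsilon>0$, and the duration is $T_{\min}+4\varepsilon/g$. We claim no bound on the fields that is uniform in $\varepsilon$.

## V. Concurrence without a conserved parity

In the magic basis, a pure state has concurrence $C=|\psi^T\psi|$ [12]. For $\psi=U\psi_0$, Eq. (8) gives

$$
C(t)=\Big|\psi_0^T\,e^{-i\phi}\,\frac{1-iS}{1+iS}\,e^{-i\phi}\,\psi_0\Big|. \tag{22}
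$$

The matrix $P$ has dropped out. If $\psi_0$ is one of the Bell states $e_k$, the phases drop out too. In Sec. III A, the entanglement of these states can thus be read directly from the free functions, without solving Eq. (10).

An elementary illustration, valid for any coupling, comes from the known one-soliton dressing formula [18]. For a real vector $n_0$, let $n=e^{Dt}n_0/|e^{Dt}n_0|$ and $\Pi=nn^T$. Then

$$
U=[1-(1+i)\Pi]\,e^{-iDt},\qquad A_{jk}=2(\lambda_j-\lambda_k)\,n_jn_k . \tag{23}
$$

To check this, put $D_+=(1-\Pi)D\Pi$. Then $\dot\Pi=D_++D_+^T$, and multiplication gives $\dot UU^\dagger=2(D_+-D_+^T)-iD$.

Suppose that the $\lambda_k$ are distinct and that $n_0$ has no zero component. The Hamiltonian then has no constant symmetry. Indeed, $A\to0$ as $t\to\infty$, so an operator commuting with every $H(t)$ is diagonal. It is scalar because all off-diagonal entries of $A$ are nonzero.

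Since $M=e^{-iDt}(1-2\Pi)e^{-iDt}$, the state $Ue_k$ has $C=|1-2n_k^2|$. If $\lambda_k$ is the largest level and $n_k(0)^2=1/2$, a product state evolves into a Bell state with monotonically growing concurrence. If instead $n_0$ has just two equal nonzero components, then $C=\tanh(|\lambda_j-\lambda_k|t)$ for $t\ge0$. This is the law found in the first scenario of Ref. [5].

## VI. Concluding remarks

Exact reverse engineering of two coupled spins does not need a symmetry. It works for every constant coupling, with all six field components, and it yields every smooth solution locally in time. In the language of control theory, the formulas give a Liouvillian parametrization [19] of the two-qubit gate dynamics.

Integration cannot be removed from such formulas. This follows from the ruled-manifold argument of control theory [20]. Suppose that $U$ depended only on $t$ and on free functions $y,\dot y,\dots,y^{(m)}$. Then $\dot M$ would be affine in $y^{(m+1)}$, while Eq. (7) fixes $\mathrm{tr}(\dot M^\dagger\dot M)=4\,\mathrm{tr}\,D^2$. So $M$ could not depend on $y^{(m)}$ and, by repeating the argument, could not depend on $y$ at all.

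As in Refs. [1–3,5], the fields are an output of the method, which does not integrate the equation for fields given in advance. The two fields must be separately adjustable, so a single homogeneous field is not covered. Finally, we do not claim that the roots of Eqs. (10) and (11) can be written in radicals in general. Explicit formulas are obtained for the Heisenberg, XY and Ising couplings.
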